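# A point on a computable curve of length 2π that lies on no computable arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl proved by a finite-injury priority argument that some $\Delta^0_2$ point of the plane lies on a computable curve of computable length but on no computable arc. We give a one-page proof. The curve is given by an explicit series, and the point comes from the Baire category theorem.

## 1. Introduction

Identify the plane with $\mathbb C$. A *computable curve* is the range of a computable map $f:[0,1]\to\mathbb C$, in the usual sense of computable analysis [8]. A *computable arc* is the range of an injective such map. A point is $\Delta^0_2$ if it is computable from the halting problem $\emptyset'$. All intervals below have positive length.

The length of a curve may mean the Hausdorff measure $\mathcal H^1$ of the set, or the length of a parametrization,
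$$L(f)=\sup_{t_0<\dots<t_M}\ \sum_{l=1}^M|f(t_l)-f(t_{l-1})|.$$
We treat both. We use the textbook fact that $\mathcal H^1(\operatorname{ran}f)\le L(f)$ for continuous $f$, with equality if $f$ is injective (see [2, §3.2]).

### Previous results

Gu, Lutz and Mayordomo [3] characterized the points that lie on computable curves of finite length. McNicholl compared these with the points that lie on computable arcs. His main theorem is the following.

> **Theorem** (McNicholl [6, Theorem 4.2 and Lemma 4.4]). Some computable curve of finite, computable length contains a $\Delta^0_2$ point that lies on no computable arc.

His proof represents computable arcs by descending sequences of chains of rectangles, and builds the curve and the point together by a finite-injury construction. It then shows that the resulting set is computably compact and effectively locally connected. A parametrization is obtained from the effective Hahn–Mazurkiewicz theorem of Couch, Daniel and McNicholl. This is the proof referred to in the survey [5], and I know of no other.

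Zheng and Rettinger [9] proved related separations between classes of rectifiable arcs, also by priority arguments. They also showed that an arc of computable length which is a computable curve is a computable arc [9, §2]. So no arc can serve as the curve in McNicholl's theorem.

### What is new

We give a direct proof of a slightly stronger statement.

> **Theorem 1.** There is a computable map $\gamma:[0,1]\to\mathbb C$ whose range $C$ satisfies $\mathcal H^1(C)=L(\gamma)=2\pi$, and there is a $\Delta^0_2$ point $p\in C$ such that every computable curve through $p$ contains a circle. In particular, $p$ lies on no computable arc.

The proof uses no priority argument, chain representation, local connectivity or parametrization theorem. The map $\gamma$ is given by one formula, which makes no reference to Turing machines, and its length is computed in one line. Section 3 obtains McNicholl's converse separation from the same ingredients. An appendix, not needed for either theorem, recovers his auxiliary result that the curve can be taken effectively locally connected.

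The tools are classical. Summing rescaled Cantor functions is the standard way to build a strictly increasing singular function. Lemma 2 below is the usual finite-extension construction of a generic real below $\emptyset'$, a method due to Kleene and Post; see [1] for its relation to the Baire category theorem. The idea of escaping an arc by means of a small figure that no arc contains is McNicholl's. He uses a T or a cross where we use a circle. Continua in which such figures occur densely, such as Ważewski's dendrite, are familiar in topology.

## 2. Proof of Theorem 1

Let $K$ be the middle-thirds Cantor set. Let $c$ be the Cantor function, extended by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. It is computable and nondecreasing, it maps $K$ onto $[0,1]$, and it is constant on every interval whose interior misses $K$.

List the intervals
$$\Big[\frac{3m+1}{3^n},\frac{3m+2}{3^n}\Big]\qquad(n\ge1,\ \ 0\le m<3^{n-1})$$
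as $J_1,J_2,\dots$, in lexicographic order of $(n,m)$. Every subinterval of $[0,1]$ contains infinitely many of them. Let $K_k$ and $c_k$ be the copies of $K$ and $c$ on $J_k$. That is, $K_k=h_k^{-1}(K)$ and $c_k=c\circ h_k$, where $h_k$ is the increasing affine map taking $J_k$ onto $[0,1]$. Define
$$\boxed{\ \gamma(t)=\sum_{k=1}^\infty 2^{-k}\,e^{2\pi i\,c_k(t)}\ }\qquad\text{and}\qquad C=\gamma([0,1]).$$
The terms are uniformly computable, and the tail after $N$ terms has modulus at most $2^{-N}$. So $\gamma$ is computable.

### Step 1. The set $S_k=\gamma(K_k)$ is a circle of radius $2^{-k}$.

First observe that
$$\text{if } j<k,\text{ then the interior of }J_k\text{ misses }K_j.\tag{$*$}$$
Indeed, let $J_j$ and $J_k$ have lengths $3^{-n}$ and $3^{-n'}$, so that $n\le n'$. If $n=n'$, the two intervals are disjoint. Suppose $n<n'$. Every point of $K_j$ has a ternary expansion with no digit $1$ after place $n$. But every ternary expansion of an interior point of $J_k$ has the digit $1$ in place $n'$. This proves $(*)$.

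Now fix $k$. For $j<k$, $(*)$ shows that $c_j$ is constant on $J_k\supseteq K_k$. For $j>k$, it shows that $K_k$ misses the interior of $J_j$, so $c_j$ takes only the values $0$ and $1$ on $K_k$. Hence
$$e^{2\pi i\,c_j}\text{ is constant on }K_k\text{ whenever }j\ne k.\tag{$**$}$$
So on $K_k$ the map $\gamma$ is a constant plus $2^{-k}e^{2\pi i\,c_k}$. Since $c_k(K_k)=[0,1]$, the claim follows.

### Step 2. The length is $2\pi$.

Each $c_k$ increases from $0$ to $1$, so the $k$th term of $\gamma$ has length $2\pi\,2^{-k}$. The circles $S_k$ have different radii, so any two of them share at most two points. Therefore
$$2\pi=\sum_k\mathcal H^1(S_k)\le\mathcal H^1(C)\le L(\gamma)\le\sum_k2\pi\,2^{-k}=2\pi .$$

### Step 3. Some point of $C$ lies on no computable arc.

An arc $A$ contains no circle, since no subset of $[0,1]$ is homeomorphic to a circle. By Step 1, $\gamma(I)$ contains a circle for every interval $I\subseteq[0,1]$. So the closed set $\gamma^{-1}(A)$ is nowhere dense. There are only countably many computable arcs, so by the Baire category theorem their preimages do not cover $[0,1]$.

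This already proves Theorem 4.2 of [6] as stated there. To make the point $\Delta^0_2$, we run the proof of Baire's theorem with oracle $\emptyset'$.

### Step 4. The point can be taken $\Delta^0_2$.

**Lemma 2.** *There is a $\Delta^0_2$ real $t^*\in[0,1]$ with the following property. If $f,g:[0,1]\to\mathbb C$ are computable and $g(t^*)\in\operatorname{ran}f$, then $g(I)\subseteq\operatorname{ran}f$ for some interval $I\subseteq[0,1]$.*

*Proof.* Let $U_e$ be the union of the $e$th computably enumerable set of open rational intervals. We define nested closed rational intervals $I_e$, starting with $I_0=[0,1]$. Given $I_e$, ask $\emptyset'$ whether $U_e$ meets $I_e$; this is a $\Sigma^0_1$ question. If so, find $I_{e+1}\subseteq I_e\cap U_e$ at most half as long as $I_e$. If not, let $I_{e+1}$ be the left half of $I_e$. The common point $t^*$ of these intervals is computable from $\emptyset'$.

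Given $f$ and $g$, let $d(t)=\min_{s\in[0,1]}|g(t)-f(s)|$. This function is computable: use a computable modulus of continuity of $f$ and minimize over a fine grid. So $\{t\in(0,1):d(t)>0\}=U_e$ for some $e$. If $g(t^*)\in\operatorname{ran}f$, then $t^*\notin U_e$, so the answer at stage $e$ was no. Thus $d$ vanishes on the interior of $I_e$. ∎

Put $p=\gamma(t^*)$. This is a $\Delta^0_2$ point of $C$. By Lemma 2, a computable curve through $p$ contains $\gamma(I)$ for some interval $I$, and hence contains one of the circles $S_k$. Theorem 1 is proved. ∎

### Remarks

1. Some arcs are computable curves but have no injective computable parametrization [4]. The point $p$ avoids these arcs too.

2. In [6] the theorem is interpreted as showing the power of backtracking. In fact it is enough to allow self-intersections, because $\gamma$ retraces no set of positive length. Indeed, for every $s\in(0,1)$,
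$$\mathcal H^1\big(\gamma[0,s]\cap\gamma[s,1]\big)=\mathcal H^1(\gamma[0,s])+\mathcal H^1(\gamma[s,1])-\mathcal H^1(C)\le L(\gamma)-2\pi=0.$$

## 3. The converse separation

McNicholl also showed that some point on a computable arc lies on no computable rectifiable curve [6, Theorem 3.1]. His two proofs are short deductions from results on Martin-Löf randomness and on effective Hausdorff dimension. Our setup gives a proof that needs neither, with the same parameter $t^*$.

**Theorem 3.** *Some $\Delta^0_2$ point on a computable arc lies on no computable curve of finite length, in either sense of length.*

*Proof.* Let
$$\alpha(t)=t+i\sum_{k=1}^\infty2^{-k}\cos\big(2\pi\,4^k c_k(t)\big).$$
This map is computable and injective. By $(**)$, every term of the sum except the $k$th is constant on $K_k$. As $t$ increases through $K_k$, the $k$th term makes $4^k$ full oscillations of amplitude $2^{-k}$. Hence $L(\alpha|_{J_k})\ge2^k$.

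Every interval $I\subseteq[0,1]$ contains infinitely many $J_k$, so $\mathcal H^1(\alpha(I))=L(\alpha|_I)=\infty$. By Lemma 2, every computable $f$ with $\alpha(t^*)\in\operatorname{ran}f$ satisfies $L(f)\ge\mathcal H^1(\operatorname{ran}f)=\infty$. ∎

## Appendix. Effective local connectivity

In order to parametrize his curve, McNicholl shows that it is computably compact and effectively locally connected. Every computable curve has the first property. The second means that, from names of a point $q\in C$ and an open set $U\ni q$, one can compute a name of an open set $V$ such that $q\in V\subseteq U$ and $V\cap C$ is connected. We did not need this property, but it can be obtained by shrinking the radii.

Let $(r_k)$ be a computable sequence of positive rationals with $r_1=1/2$ and $r_{k+1}\le r_k/2$. Redefine
$$\gamma=\sum_k r_k\,(e^{2\pi i\,c_k}-1),\qquad S_k=\gamma(K_k),\qquad C=\gamma([0,1]).$$
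Section 2 applies with $r_k$ in place of $2^{-k}$. It gives Theorem 1 with the computable length $2\pi\sum_k r_k$.

**Proposition 4.** *The sequence $(r_k)$ can be chosen so that $C$ is effectively locally connected.*

*Proof.* On $K_k$ the terms with $j>k$ vanish, and for $j<k$ the constant value of $c_j$ is a dyadic rational. So the centre of $S_k$ is an algebraic number that can be found exactly from $r_1,\dots,r_k$.

Given $r_1,\dots,r_N$, search for a rational $r_{N+1}\in(0,r_N/2]$ with the following property:

> If $j,k\le N$, $x'\in S_j$, $y'\in S_k$ and $|x'-y'|\le9r_{N+1}$, then some $z\in S_j\cap S_k$ is within $2^{-N}$ of both $x'$ and $y'$.

By compactness, every sufficiently small value has this property. The property is decidable, by Tarski's decision procedure for the first-order theory of the real field [7]. So the search terminates.

Let $x=\gamma(t)$, and let $t'$ be a point of $K_1\cup\dots\cup K_N$ nearest to $t$. The functions $c_1,\dots,c_N$ are constant between $t$ and $t'$. So $x$ is joined to $x'=\gamma(t')\in S_1\cup\dots\cup S_N$ by a path in $C$ of diameter at most $2\sum_{k>N}r_k\le4r_{N+1}$.

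Now suppose $x,y\in C$ and $|x-y|\le r_{N+1}$. The corresponding points satisfy $|x'-y'|\le9r_{N+1}$, so there is a point $z$ as above. Join $x'$ and $y'$ to $z$ by shortest arcs of their circles. This shows that

> any two points of $C$ at distance at most $r_{N+1}$ lie in a connected subset of $C$ of diameter at most $8r_{N+1}+2\cdot2^{-N}\le6\cdot2^{-N}$.

Given $q$ and $U$, call a rational open disc $B$ *good* if, for some $N$, its diameter is at most $r_{N+1}$ and its closed $6\cdot2^{-N}$-neighbourhood lies in $U$. The good discs cover $U$ and can be enumerated from a name of $U$. For each good $B$, the set $B\cap C$ lies in a single component of $U\cap C$.

Let $V$ be the union of all discs that occur in chains $B_0,\dots,B_l$ of good discs with $q\in B_0$ and $B_j\cap B_{j+1}\cap C\ne\emptyset$ for all $j<l$. The last condition is semidecidable: search for a rational $t$ with $\gamma(t)\in B_j\cap B_{j+1}$. So we can compute a name of $V$, and $q\in V\subseteq U$.

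By construction, $V\cap C$ lies in the component of $q$ in $U\cap C$. It is also open and closed in $U\cap C$, because every good disc that meets $V\cap C$ is contained in $V$. Hence $V\cap C$ equals that component and is connected. ∎
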